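\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\eop}{\hfill$\square$\par\vspace{3mm}}

\begin{document}

\title{Ramification of Auxiliary Primes Modulo $p^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $\kk$ be a finite field of characteristic $p$ with ring of Witt vectors
$W$, and let
$$\rhobar:G_\Q\rightarrow GL_2(\kk)$$
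be continuous and absolutely irreducible. It may be odd or even.

Ramakrishna showed in [R2] that, under mild hypotheses, $\rhobar$ deforms to
$W$ once ramification of Steinberg type is permitted at a well chosen finite
set $Q$ of primes. His method does not say whether the deformation actually
ramifies at these primes. Khare and Ramakrishna proved in [KR] that $Q$ can be
chosen so that it does, and deduced that the Selmer group of the deformation
is finite.

This paper gives a simpler proof of their theorem. All choices are made modulo
$p^2$, no prime is ever exchanged for others, and the last prime chosen forces
ramification at all the earlier ones at once.

Our hypotheses are those of [KR]. Write $A=Ad^0(\rhobar)$, let $\varepsilon$ be
the $p$-adic cyclotomic character, and let $\chi$ be its reduction.
\begin{itemize}
\item We have $p\geq 7$, the module $A$ is absolutely irreducible, and $p$
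divides the order of the projective image of $\rhobar$.
\item No twist of $\rhobar$ has smaller prime-to-$p$ conductor, and the Serre
weight of $\rhobar$ lies in $[2,p+1]$.
\item In the even case, no twist of $\rhobar|_{G_p}$ is $\chi\oplus 1$ or a
nonsplit extension of $1$ by $\chi^{p-2}$.
\item In the odd case, no twist of $\rhobar|_{G_p}$ is an unramified
extension, split or not, of $1$ by $1$.
\end{itemize}

Let $S$ consist of $p$, $\infty$ and the primes where $\rhobar$ ramifies. All
deformations have the determinant fixed in [KR], which is unramified outside
$S$. The words \emph{minimal at $S$} also have the meaning given there. Away
from $p$ they ask for no more ramification than $\rhobar$ has. At $p$ they
impose the ordinary or Fontaine--Laffaille condition of [R2] if $\rhobar$ is
odd, and nothing if $\rhobar$ is even. These conditions, and the last three
hypotheses, enter only through Fact \ref{local} below.

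\begin{definition}
A prime $q\notin S$ is \emph{nice} if $q\not\equiv\pm1$ mod $p$ and the
eigenvalues of $\rhobar(\mathrm{Frob}_q)$ have ratio $q$. A deformation is
\emph{special} at such a prime if its restriction to $G_q$ is conjugate to a
twist of
$\left(\begin{smallmatrix}\varepsilon&*\\0&1\end{smallmatrix}\right)$, where
$*$ may be zero. For a finite set $Q$ of nice primes, a deformation is
\emph{of type $Q$} if it is minimal at $S$, special at the primes of $Q$, and
unramified elsewhere.
\end{definition}

By Mazur's theory [M], the deformations of type $Q$ have a universal ring
$R_{S\cup Q}^{Q-new}$, carrying a universal deformation $\rho^Q$. Dropping the
conditions at $Q$ gives a ring $R_{S\cup Q}$, and we write $\wp_Q$ for the
kernel of the surjection $R_{S\cup Q}\rightarrow R_{S\cup Q}^{Q-new}$. Let $d$
be the dimension of the mod $p$ tangent space of the minimal ring $R_S$.

\begin{theorem}\label{main}
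There are infinitely many finite sets $Q$ of nice primes such that
$R_{S\cup Q}^{Q-new}\simeq W$ and $\rho^Q:G_\Q\rightarrow GL_2(W)$ is ramified
at every prime of $Q$, already modulo $p^2$. There is such a set with
$|Q|\leq d+1$.
\end{theorem}

This contains Theorems 3 and 12 of [KR], which do not bound the power of $p$
at which the ramification appears.

\vspace{3mm}
\noindent\textbf{Remarks:}

\noindent 1) The proof in [KR] starts from a set supplied by [R2] and repairs
its unramified primes one at a time. Each is discarded or traded for two new
primes, chosen modulo a power $p^n$ high enough to protect the ramification
already obtained. To find these primes one descends $A$ to its field of
definition, determines the image of the deformation modulo $p^n$, and proves
that four kinds of fields are linearly disjoint ([KR], Lemma 8). Patrikis [P]
and Nikoloski [N] extend the same two-for-one exchange to more general groups.
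The proof below has no repair process, no varying $n$, and none of those three
preparatory steps. Nor does it quote the global theorem of [R2], which is
reproved along the way.

\noindent 2) The closest result in outcome is that of Fakhruddin, Khare and
Ramakrishna [FKR]. For $d>0$ and large residual image they find $d+1$ or $d+3$
primes, all first ramified modulo the same power of $p$, together with level
lowering congruences that we do not consider. Their proof uses the doubling
method of [KLR], which is not needed here.

\noindent 3) Several ideas are borrowed. Lemma \ref{step}, and its use to
shrink a Selmer group, are the method of [R2] as formulated by Taylor [T].
Lemma \ref{cheb} is a variant of the Chebotarev lemmas of [T] and [KR]. The
extra prime in Proposition \ref{block} is chosen like the prime $s_1$ of [KR],
Proposition 13, and our last prime generalises their $s_2$. Reading off
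ramification from a linear relation among Frobenius elements goes back, for
cyclic extensions, to Gras and Munnier [GM]. What we add is the use of one
linear form $\lambda$, a version of the Poitou--Tate obstruction, to treat all
the primes simultaneously (Proposition \ref{last}).

\vspace{3mm}

For these sets the finiteness theorem of [KR] takes an exact form. The
corresponding formula for the sets of [FKR] is proved in that paper.

\begin{theorem}\label{selmer}
If $Q$ is as in Theorem \ref{main}, then $\wp_Q/\wp_Q^2\simeq\kk^{|Q|}$.
\end{theorem}

\section{Auxiliary sets}

\begin{definition}
A finite set $Q$ of nice primes is \emph{auxiliary} if
$R_{S\cup Q}^{Q-new}\simeq W$. From now on a \emph{lift} means a deformation
of $\rhobar$ to $W/p^2$.
\end{definition}

If $\rho$ is one lift, every lift is $(1+ph)\rho$ for a unique
$h\in H^1(G_\Q,A)$, and the same holds for each $G_v$. We write $c|_v$ for the
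restriction of a class $c$ to $G_v$. Put $A^*=\mathrm{Hom}_\kk(A,\kk)(1)$, and
let $\langle\ ,\ \rangle_v$ be the perfect $\kk$-valued pairing of local
duality between $H^1(G_v,A)$ and $H^1(G_v,A^*)$. For $v\notin S$ let
$\cU_v\subset H^1(G_v,A)$ be the space of unramified classes. Its annihilator
$\cU_v^\perp$ is the space of unramified classes in $H^1(G_v,A^*)$.

We quote the following purely local results, on which [KR] also rests. See
[R2] for the places of $S$, and Section 3 of [R1] for nice primes.

\begin{fact}\label{local}
1) For $v\in S$, a minimal deformation of $\rhobar|_{G_v}$ to $W/p^n$ is the
reduction of a minimal deformation $\rho$ to $W/p^{n+1}$. Moreover
$(1+p^nh)\rho$ is minimal exactly when $h$ lies in the tangent space
$\cN_v\subset H^1(G_v,A)$ of the minimal condition, and
$$\sum_{v\in S}\dim\cN_v=\sum_{v\in S}\dim H^0(G_v,A).$$
2) For $q$ nice, the versal deformation ring of $\rhobar|_{G_q}$ is
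$W[[x_q,y_q]]/(x_qy_q)$. In a suitable basis a generator of tame inertia acts
by $\left(\begin{smallmatrix}1&x_q\\0&1\end{smallmatrix}\right)$, and
Frobenius by a diagonal matrix whose entries have ratio $q+y_q$.
\end{fact}

At a nice prime, then, the unramified deformations are given by $x_q=0$ and the
special ones by $y_q=0$. Both conditions are smooth, and their tangent spaces
$\cU_q$ and $\cN_q$ are lines with
$$H^1(G_q,A)=\cU_q\oplus\cN_q,\qquad
H^1(G_q,A^*)=\cU_q^\perp\oplus\cN_q^\perp .$$
Also $\dim H^0(G_q,A)=1$.

For a lift $\rho$, let $z_q(\rho)\in H^1(G_q,A)$ be the class by which
$\rho|_{G_q}$ differs from the local lift $x_q=y_q=0$. Thus $\rho$ is
unramified at $q$ exactly when $z_q(\rho)\in\cU_q$, it is special at $q$
exactly when $z_q(\rho)\in\cN_q$, and
\begin{equation}\label{z}
z_q\bigl((1+ph)\rho\bigr)=z_q(\rho)+h|_q .
\end{equation}

\begin{lemma}\label{cheb}
Let $\psi\in H^1(G_\Q,A)$, and let $\phi_1,\dots,\phi_r\in H^1(G_\Q,A^*)$ be
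linearly independent over $\kk$, with $r\geq0$. There are infinitely many nice
primes $q$ such that
\begin{itemize}
\item[1)] $\phi_i|_q\neq0$ for all $i$;
\item[2)] $\psi|_q=0$.
\end{itemize}
If $\psi\neq0$ we may ask for $\psi|_q\neq0$ in place of 2). In either case we
may also ask that a given lift $\rho$ not be special at $q$.
\end{lemma}

\pf If no $\rho$ is given, ignore the references to it.

Let $E$ be the field cut out by the projectivisation of $\rhobar$. By Dickson's
classification, $\Gal(E/\Q)$ is conjugate in $PGL_2(\overline{\kk})$ to
$PSL_2(\kk')$ or $PGL_2(\kk')$ for a finite field $\kk'$ of characteristic $p$.
Its commutator subgroup is therefore $PSL_2(\kk')$, of index at most $2$. Since
$H^1(SL_2(\kk'),\mathfrak{sl}_2(\kk'))=0$ for $p\geq7$ ([DDT], Lemma 2.48), we
get
\begin{equation}\label{vanE}
H^1(\Gal(E/\Q),A)=0 .
\end{equation}

Let $F/E$ be the extension cut out by $\psi|_{G_E}$ and the projectivisation of
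$\rho$, and put $L=F(\mu_{p^2})$. Then $\Gal(F/E)$ is an
$\F_p[G_\Q]$-submodule of $A\oplus A$. Now $A$ has no invariants, and it is
semisimple over $\F_p[G_\Q]$ because its socle is stable under $\kk$. So
$\Gal(F/E)$ has no coinvariants. It therefore lies in the commutator subgroup
$D$ of $\Gal(F/\Q)$, and $D$ has index at most $2$. Taking commutators and
squares in $\Gal(L/\Q)\subset\Gal(F/\Q)\times(\Z/p^2)^\times$ gives
$$\Gal(L/\Q)\supset D\times\{\text{squares in }(\Z/p^2)^\times\}.$$
The element $(1,4)$ is central and acts on $A^*$ as the scalar $4\neq1$, so
\begin{equation}\label{vanL}
H^1(\Gal(L/\Q),A^*)=0 .
\end{equation}

Choose $\gamma\in D$ above $\mathrm{diag}(2,1/2)\in PSL_2(\kk')$. The
eigenvalues of $(\gamma,4)$ are $4,1,1/4$ on $A$ and $16,4,1$ on $A^*$. As
$4\not\equiv\pm1$ mod $p$, its coinvariants on either module form a line. Write
$\pi$ for the projection onto this line, which we identify with $\kk$. By
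(\ref{vanE}) and (\ref{vanL}), a nonzero class $c$ with coefficients in $A$
(resp.\ $A^*$) restricts to a nonzero homomorphism on $G_E$ (resp.\ $G_L$). The
$\kk$-span of its values is Galois stable, so it is the whole module. Hence
$\pi c$ is also nonzero on $G_E$ (resp.\ $G_L$).

We now choose a Frobenius element in three moves. None of them alters the
action on $A$ or $A^*$.

First replace $\gamma$ by $\gamma^p$. This multiplies $\pi\psi(\gamma)$ by $p$,
so now $\pi\psi(\gamma)=0$. If $\psi\neq0$ and we want $\psi|_q\neq0$, multiply
$\gamma$ by an element of $\Gal(F/E)$ on which $\pi\psi$ is nonzero.

Next, at most one of the squares $4$ and $(2+p)^2$ in $(\Z/p^2)^\times$ is a
ratio of the eigenvalues of $\rho(\gamma)$. Let $u$ be one that is not, and let
$\sigma\in G_\Q$ restrict to $(\gamma,u)$ on $L$.

Finally, the homomorphisms $f_i=\pi\phi_i:G_L\rightarrow\kk$ are linearly
independent over $\kk$, by what was said about $\pi c$. Write each $f_i$ in
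terms of an $\F_p$-basis of $\kk$ and expand $f_1\wedge\dots\wedge f_r\neq0$.
Some term is nonzero, so there are coordinate functions
$t_i:\kk\rightarrow\F_p$ for which the $t_if_i$ are linearly independent. Then
$(t_if_i)_i:G_L\rightarrow\F_p^r$ is onto, and we can choose $g\in G_L$ with
$$t_i\pi\phi_i(g\sigma)=t_if_i(g)+t_i\pi\phi_i(\sigma)=1
\quad\text{for all } i.$$

Take a finite Galois extension of $\Q$ containing $L$, through which $\rho$ and
all the cocycles factor. By Chebotarev's theorem, infinitely many primes
$q\notin S$ are unramified in it with Frobenius $g\sigma$. They are nice, and
$\rho$ is not special at them by the choice of $u$. Each of our classes $c$ has
$c|_q=0$ exactly when $\pi c(g\sigma)=0$, which gives the other conditions.
\eop

\begin{definition}
For a finite set $T$ of nice primes, put $\cL_v=\cN_v$ for $v\in S\cup T$ and
$\cL_v=\cU_v$ otherwise. The \emph{Selmer group} and \emph{dual Selmer group}
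of $T$ are
\begin{align*}
H_T&=\{h\in H^1(G_\Q,A): h|_v\in\cL_v\text{ for all }v\},\\
H_T^*&=\{\xi\in H^1(G_\Q,A^*): \xi|_v\in\cL_v^\perp\text{ for all }v\}.
\end{align*}
\end{definition}

The group $H_T$ is the mod $p$ tangent space of $R_{S\cup T}^{T-new}$, so
$d=\dim H_\emptyset$. We shall use the global reciprocity law
\begin{equation}\label{rec}
\sum_v\langle h,\xi\rangle_v=0\qquad
\bigl(h\in H^1(G_\Q,A),\ \xi\in H^1(G_\Q,A^*)\bigr)
\end{equation}
and the Greenberg--Wiles formula ([W], Proposition 1.6; [DDT], Theorem 2.19).
In view of Fact \ref{local}, the latter says that if the $\cL_q$ for $q\in T$
are replaced by arbitrary subspaces of $H^1(G_q,A)$, the resulting groups
satisfy
\begin{equation}\label{GW}
\dim(\text{Selmer})-\dim(\text{dual Selmer})=\sum_{q\in T}(\dim\cL_q-1).
\end{equation}
In particular $\dim H_T=\dim H_T^*$. The next lemma is the usual lifting
criterion of [R2] and [T].

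\begin{lemma}\label{crit}
The set $T$ is auxiliary if and only if $H_T=0$.
\end{lemma}

\pf Necessity is clear. If $H_T=0$, then $R_{S\cup T}^{T-new}$ is a quotient of
$W$, and it is enough to find a deformation of type $T$ to $W$. Put
$X=S\cup T$, and let $G_X$ be the Galois group of the maximal extension of $\Q$
unramified outside $X$. Since $H_T^*=0$, the Poitou--Tate sequence gives
$$H^2(G_X,A)\hookrightarrow\bigoplus_{v\in X}H^2(G_v,A),\qquad
H^1(G_X,A)\twoheadrightarrow\bigoplus_{v\in X}H^1(G_v,A)/\cN_v .$$
A deformation of type $T$ to $W/p^n$ is locally unobstructed, so by the
injection it deforms to $W/p^{n+1}$. By the surjection the result can be
adjusted to be of type $T$. Now pass to the limit. \eop

\begin{lemma}\label{step}
Let $q\notin T$ be nice, and suppose $\phi|_q\neq0$ for some $\phi\in H_T^*$.
Then a class $h$ that satisfies the conditions defining $H_T$ at all $v\neq q$
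lies in $H_T$. In particular
$$H_{T\cup\{q\}}=\{h\in H_T: h|_q=0\}.$$
\end{lemma}

\pf By (\ref{rec}), $\langle h,\phi\rangle_q=0$. Since $\phi|_q$ spans
$\cU_q^\perp$, we get $h|_q\in\cU_q$. The last assertion follows from
$\cU_q\cap\cN_q=0$. \eop

\section{Ramified auxiliary sets}

If $d=0$ the empty set is auxiliary and there is no ramification to check.
Infinitely many further sets are given for that case in Section \ref{zero}. In
this section $d\geq1$.

We stop Ramakrishna's construction one prime short of an auxiliary set, make
sure that no lift exists at that point, and then choose the last prime.

\begin{prop}\label{block}
There is a set $T$ of $d-1$ or $d$ nice primes such that
\begin{itemize}
\item[1)] $H_T$ is a line $\kk\psi$, and $\psi|_q=0$ for all $q\in T$;
\item[2)] there is no lift of type $T$.
\end{itemize}
\end{prop}

\pf Start with $T=\emptyset$. While $\dim H_T>1$, take a nonzero class in each
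of $H_T$ and $H_T^*$, and use Lemma \ref{cheb} to adjoin a prime $q$ at which
both are nonzero. By Lemma \ref{step} this replaces $H_T$ by the hyperplane of
classes that vanish at $q$. After $d-1$ steps, 1) holds.

If 2) fails, let $\rho$ be a lift of type $T$ and let $\phi$ span $H_T^*$. By
Lemma \ref{cheb} there is a nice prime $q\notin T$ with $\phi|_q\neq0$ and
$\psi|_q=0$, at which $\rho$ is not special. By Lemma \ref{step}, $T\cup\{q\}$
still satisfies 1). Suppose $(1+ph)\rho$ were of type $T\cup\{q\}$. The same
lemma would give $h\in\kk\psi$, so $h|_q=0$, and $\rho$ would be special at
$q$. Hence $T\cup\{q\}$ satisfies 2) as well. \eop

\begin{prop}\label{last}
Let $T$ be as in Proposition \ref{block}. There are infinitely many nice primes
$w$ such that $Q=T\cup\{w\}$ is auxiliary and $\rho^Q$ mod $p^2$ is ramified at
every prime of $Q$.
\end{prop}

\pf Let $\phi$ span $H_T^*$. Call a nice prime $w\notin T$ a \emph{candidate}
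if $\psi|_w\neq0$ and $\phi|_w\neq0$. Candidates exist by Lemma \ref{cheb}. For
any of them $T\cup\{w\}$ is auxiliary, by Lemmas \ref{step} and \ref{crit}, and
we write $\rho_w$ for $\rho^{T\cup\{w\}}$ mod $p^2$. There is no lift of type
$T$, so $\rho_w$ is ramified at $w$. Thus $z_w(\rho_w)$ spans $\cN_w$.

Let $V$ be the space of classes in $H^1(G_\Q,A^*)$ that satisfy the conditions
defining $H_T^*$ at all $v\notin T$. They are unramified at $w$, so for
$\xi\in V$
\begin{equation}\label{atw}
\xi|_w\neq0\quad\Longrightarrow\quad\langle z_w(\rho_w),\xi\rangle_w\neq0 .
\end{equation}
Define a linear form on $V$ by
$$\lambda(\xi)=\sum_{q\text{ nice}}\langle z_q(\rho_w),\xi\rangle_q .$$
Only primes of $T\cup\{w\}$ contribute, since elsewhere both classes are
unramified.

\emph{The form $\lambda$ does not depend on the candidate $w$.} Indeed, if
$\rho_{w'}=(1+ph)\rho_w$, then by (\ref{z}) the two sums differ by
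$\sum_{q\text{ nice}}\langle h,\xi\rangle_q$. At every other place $v$ we have
$h|_v\in\cL_v$ and $\xi|_v\in\cL_v^\perp$, so this difference is zero by
(\ref{rec}).

For $q\in T$ we have $z_q(\rho_w)\in\cN_q$, so $q$ contributes nothing to
$\lambda(\xi)$ when $\xi|_q\in\cN_q^\perp$. In particular (\ref{atw}) gives
$$\lambda(\phi)=\langle z_w(\rho_w),\phi\rangle_w\neq0 .$$

Fix $q\in T$, and in the definition of $H_T$ replace $\cN_q$ by $0$. The Selmer
group is still $\kk\psi$, because $\psi|_q=0$. By (\ref{GW}) the dual Selmer
group, which now has no condition at $q$, is a plane in $V$. Choose
$\phi_q\neq0$ in this plane with $\lambda(\phi_q)=0$. Then
$\phi_q\notin\kk\phi=H_T^*$, so $\phi_q|_q\notin\cN_q^\perp$.

Among the classes $\phi$ and $\phi_{q'}$ $(q'\in T)$, the only one whose
restriction to $G_q$ lies outside $\cN_q^\perp$ is $\phi_q$. These classes are
therefore linearly independent. By Lemma \ref{cheb} there are infinitely many
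candidates $w$ with $\phi_q|_w\neq0$ for all $q\in T$. For such a $w$ and every
$q\in T$,
$$0=\lambda(\phi_q)=\langle z_q(\rho_w),\phi_q\rangle_q
+\langle z_w(\rho_w),\phi_q\rangle_w .$$
The last term is nonzero by (\ref{atw}). Hence $z_q(\rho_w)$ is a nonzero
element of $\cN_q$, and $\rho_w$ is ramified at $q$. \eop

Since $|Q|=|T|+1\leq d+1$, this proves Theorem \ref{main} for $d\geq1$.

\section{Selmer groups}

\noindent\textbf{Proof of Theorem \ref{selmer}.} For $q\in Q$, view the
parameters $x_q,y_q$ of Fact \ref{local} as elements of $R=R_{S\cup Q}$. The
ideal $\wp_Q$ is generated by the $y_q$. As $\rho^Q$ is unramified at $q$ modulo
$p$ and ramified modulo $p^2$, the image of $x_q$ in $R/\wp_Q=W$ is $p$ times a
unit. The relations $x_qy_q=0$ now show that $\wp_Q/\wp_Q^2$ is killed by $p$.
It is thus a $\kk$-vector space of dimension at most $|Q|$.

The maximal ideal of $R$ is $\mathfrak m=(p)+\wp_Q$, so $\wp_Q/\wp_Q^2$ maps
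onto $\mathfrak m/(\mathfrak m^2,p)$. The latter is dual to the Selmer group
with $\cL_q=H^1(G_q,A)$ for all $q\in Q$, whose dimension is at least $|Q|$ by
(\ref{GW}). \eop

\section{Loose ends}

\subsection{Infinitely many sets when $d=0$}\label{zero}

We finish the proof of Theorem \ref{main}. The argument resembles the first
step of the construction of infinitely ramified representations in [KR]. Level
raising when $d=0$ is also treated in [P].

Let $\rho$ be the unique lift of type $\emptyset$, and let $P$ be the set of
nice primes at which $\rho$ is not special. It is infinite by Lemma \ref{cheb}.
For $q\in P$, every lift of type $\{q\}$ is ramified at $q$, since otherwise it
would equal $\rho$. Also $H_{\{q\}}$ injects into the line $\cN_q$, because
$H_\emptyset=0$.

Suppose $q\in P$ admits a lift $\rho'$ of type $\{q\}$. Then $H_{\{q\}}=0$.
Otherwise some $h\in H_{\{q\}}$ would have $h|_q=-z_q(\rho')$, and
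$(1+ph)\rho'$ would be of type $\{q\}$ and unramified at $q$. So $\{q\}$ has the
properties required in Theorem \ref{main}. If this happens for infinitely many
$q\in P$, we are done.

If not, fix $q\in P$ with no lift of type $\{q\}$. By Lemma \ref{crit},
$H_{\{q\}}$ is nonzero, so it and $H^*_{\{q\}}$ are lines. Lemma \ref{cheb}
gives infinitely many $w\in P$ at which their generators are both nonzero, and
then $\{q,w\}$ is auxiliary by Lemmas \ref{step} and \ref{crit}. For all but
finitely many of these $w$ there is no lift of type $\{w\}$ either. Then
$\rho^{\{q,w\}}$ mod $p^2$ is of neither type $\{q\}$ nor type $\{w\}$, so it
ramifies at both primes. \eop

\subsection{The number of primes}

\begin{prop}
If $d\geq1$ and there is a lift $\rho$ of type $\emptyset$, then the bound
$d+1$ in Theorem \ref{main} cannot be lowered.
\end{prop}

\pf Let $Q$ be auxiliary. The kernel of
$H_\emptyset^*\rightarrow\bigoplus_{q\in Q}\cU_q^\perp$ lies in $H_Q^*=0$, so
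$|Q|\geq d$. If $|Q|=d$ this map is bijective. Write $\rho^Q$ mod $p^2$ as
$(1+ph)\rho$. By (\ref{rec}), the tuple $(h|_q)_{q\in Q}$ annihilates the image
of $H_\emptyset^*$. So $h$, and with it $\rho^Q$ mod $p^2$, is unramified at
every prime of $Q$. \eop

\section{References}

\begin{list}{}{\setlength{\leftmargin}{4em}\setlength{\labelwidth}{3.5em}}

\item[{[DDT]}] Darmon, H., Diamond, F., Taylor, R., \textit{Fermat's last
theorem}, in Elliptic curves, modular forms and Fermat's last theorem (Hong
Kong, 1993), 2nd ed., International Press, 1997, 2--140.

\item[{[FKR]}] Fakhruddin, N., Khare, C., Ramakrishna, R., \textit{Quantitative
level lowering for Galois representations}, arXiv:1910.07319.

\item[{[GM]}] Gras, G., Munnier, A., \textit{Extensions cycliques
$T$-totalement ramifi\'ees}, Publ. Math. Besan\c{c}on, 1998.

\item[{[KLR]}] Khare, C., Larsen, M., Ramakrishna, R., \textit{Constructing
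semisimple $p$-adic Galois representations with prescribed properties}, Amer.
J. Math. 127 (2005), 709--734.

\item[{[KR]}] Khare, C., Ramakrishna, R., \textit{Finiteness of Selmer groups
and deformation rings}, Invent. Math. 154 (2003), 179--198;
arXiv:math/0211006.

\item[{[M]}] Mazur, B., \textit{An introduction to the deformation theory of
Galois representations}, in Modular forms and Fermat's last theorem, Springer,
1997.

\item[{[N]}] Nikoloski, S., \textit{Forcing ramification in the relative
deformation method}, arXiv:2410.03903.

\item[{[P]}] Patrikis, S., \textit{Deformations of Galois representations and
exceptional monodromy, II: raising the level}, arXiv:1604.05822.

\item[{[R1]}] Ramakrishna, R., \textit{Lifting Galois representations}, Invent.
Math. 138 (1999), 537--562.

\item[{[R2]}] Ramakrishna, R., \textit{Deforming Galois representations and the
conjectures of Serre and Fontaine--Mazur}, Ann. of Math. 156 (2002), 115--154.

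\item[{[T]}] Taylor, R., \textit{On icosahedral Artin representations, II},
Amer. J. Math. 125 (2003), 549--566.

\item[{[W]}] Wiles, A., \textit{Modular elliptic curves and Fermat's last
theorem}, Ann. of Math. 141 (1995), 443--551.

\end{list}

\end{document}
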